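\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Deterministic Acceleration of Greedy Coordinate\\ Descent by Dynamic Event-Triggering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper takes up the question of whether greedy (Gauss--Southwell) coordinate descent can be accelerated without randomization. The available accelerated schemes either: (i) sample coordinates at random, and guarantee no more than fully randomized methods do; (ii) rewrite all coordinates at every iteration or add an outer loop, at a cost that can be polynomial in the dimension; or (iii) have no unconditional proof. We first show that the standard candidate of the third kind is not an $O(1/k^2)$ method: in two variables its error can be of order $k^{-3/2}$. We then give a deterministic single-loop method in which an event trigger decides when the momentum is rewritten. For $n$ blocks with smoothness constants $L_i$, one design has error $O((\sum_i\sqrt{L_i})^2\|x_0-x^*\|^2/N^2)$ after $N$ block updates, which is the best randomized rate. For $L_i=L$, a second design has error $O(nL\ln n\,\|x_0-x^*\|_1^2/N^2)$. This improves on the randomized rate by a factor of up to $n/\ln n$, and no method that picks blocks independently of the objective can attain it. Lower bounds show that the first rate is optimal among block-update methods and that the second is optimal up to the logarithm.
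\end{abstract}

\section{Introduction}

Methods that change one coordinate, or one block of coordinates, at a time are a basic tool for large optimization problems. They are used for linear systems, regression and kernel learning, where the effect of one such change can be computed far more cheaply than a gradient from scratch. The number of block updates is then the natural measure of work, and the main design choice is which block to update next.

A common choice is to sample the block at random. Nesterov showed that random selection is compatible with acceleration~\cite{Nes12}. After the refinements in~\cite{LS13,AQRY16,NS17}, the best guarantee for a convex function with block smoothness constants $L_1,\dots,L_n$ is an expected error of order $S^2\|x_0-x^*\|^2/k^2$, where $S=\sum_i\sqrt{L_i}$. A fixed cyclic order can be slower than random selection by a factor of order $n^2$~\cite{SY21}, and accelerated cyclic methods depend on different constants~\cite{LSD23}.

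An older choice is the greedy rule, which updates the block with the largest partial gradient. Without acceleration its guarantees are at least as good as those of random selection and often much better, because they are governed by the $\ell_1$ norm rather than the Euclidean norm~\cite{DRT11,Nut15}.

Combining the greedy rule with acceleration has proved difficult. Lu, Freund and Mirrokni~\cite{LFM18} proposed the natural combination, called AGCD. It performed best in their experiments, but they could prove its $O(1/k^2)$ rate only under an additional technical condition. Their unconditional result, like that of Locatello et al.~\cite{Loc18}, is for a semi-greedy method whose momentum is still updated in a random coordinate. The resulting bounds hold in expectation and are those of randomized methods, so they show no benefit from greedy selection.

Two indirect routes are deterministic. The greedy method can be placed inside the Catalyst outer loop~\cite{LMH15}. A routine calculation then gives $(n\sum_iL_i)^{1/2}$ in place of $S$, which can be larger by a factor of order $\sqrt n$, together with extra logarithms. Alternatively, a greedy step can be coupled with a mirror step in the $\ell_1$ geometry~\cite{Nes05,AO17,SCJX17}, but this rewrites all $n$ blocks at every iteration. An $\ell_1$ rate of the form we obtain is known for search along dense random directions~\cite{DGG21}. It involves the smoothness constant of the full gradient, and the steps are not block updates.

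Our solution comes from multi-agent control. In their work on average consensus, Berneburg and Nowzari~\cite{BN19} give each agent a scalar variable that stores part of the decrease of a Lyapunov function and pays for the error caused by outdated information. An agent acts only when this variable runs out, and this cannot happen before a minimum inter-event time (MIET) that the designer chooses. Dynamic triggering variables go back to Girard~\cite{Gir15}, and a similar bank appears in the analysis of asynchronous updates in~\cite{CC18}. Here the greedy step supplies the decrease, the outdated quantity is the momentum, and the MIET bounds the number of block updates. We also accumulate unapplied gradients, as in error feedback~\cite{SCJ18}, and use them through dual averaging~\cite{Nes09}.

\emph{Statement of contributions:} First, we prove that AGCD has no $O(1/k^2)$ guarantee. Second, we give a deterministic greedy method that attains the best randomized rate up to an absolute constant. Third, we show that the same method accelerates the $\ell_1$ rates of the greedy rule, which improves polynomially on the earlier bounds in Table~\ref{tab:rates}. Finally, we prove lower bounds that match these rates, up to $\ln n$ in the second case, and that separate greedy from random selection. To our knowledge this is the first accelerated guarantee in which greedy selection beats random selection.

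\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|lll|}
\hline
Method & Block updates & Random\\
\hline
Greedy \cite{DRT11,Nut15} & $R_L^2/\epsilon$ & no\\
Sampling \cite{AQRY16,NS17} & $SR/\sqrt\epsilon$ & yes\\
Semi-greedy \cite{LFM18}, $L_i=L$ & $SR/\sqrt\epsilon$ & yes\\
Catalyst \cite{LMH15} with greedy & $R\sqrt{n\sum_iL_i/\epsilon}\cdot\text{logs}$ & no\\
Dense $\ell_1$ steps \cite{Nes05,AO17} & $nR_L\sqrt{\ln n/\epsilon}$ & no\\
\hline
Corollary~\ref{co:rates}(a) & $SR/\sqrt\epsilon$ & no\\
Corollary~\ref{co:rates}(b) & $R_L\sqrt{n\ln n/\epsilon}$ & no\\
\hline
\end{tabular}
\caption{Updates needed for error $\epsilon$, up to constants. Here $R=\|x_0-x^*\|$ and $R_L=\|x_0-x^*\|_L$. In the first row $R_L$ is the radius of the initial sublevel set.}\label{tab:rates}
\end{table}

\section{Preliminaries}

A vector $x$ consists of $n\ge2$ blocks $x_i\in\R^{d_i}$, and $\|\cdot\|$ is the Euclidean norm. Scalar coordinates are the case $d_i=1$. The vector $U_iw$ equals $w$ in block $i$ and zero elsewhere. For $C\subset\{1,\dots,n\}$, we write $x_C$ for the restriction of $x$ to the blocks in $C$.

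\paragraph*{Block Smoothness}
The function $f$ is convex and differentiable, has a minimizer $x^*$ with value $f^*$, and satisfies
\begin{equation}\label{eq:smooth}
\|\nabla_if(x+U_iw)-\nabla_if(x)\|\le L_i\|w\|
\end{equation}
for all $x,w,i$, with known $L_i>0$. We set $S=\sum_i\sqrt{L_i}$.

\paragraph*{Weighted Norms}
For points $u$ and gradients $g$, define
\begin{gather*}
\|u\|_L=\sum_i\sqrt{L_i}\,\|u_i\|,\qquad
|g|_\infty=\max_i\frac{\|g_i\|}{\sqrt{L_i}},\\
|g|_q=\Big(\sum_i\big(\|g_i\|/\sqrt{L_i}\big)^q\Big)^{1/q}.
\end{gather*}
The same symbols are used for vectors restricted to a set of blocks. For a vector with $m$ blocks,
\begin{equation}\label{eq:holder}
\ip{g}{u}\le|g|_\infty\|u\|_L,\qquad |g|_\infty\le|g|_q\le m^{1/q}|g|_\infty .
\end{equation}
The next inequality is classical; see~\cite{BCL94}. Its short proof is included in the appendix.

\begin{lemma}[Smoothness of the Squared Norm]\label{le:norm}
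For $q\ge2$, the function $\Phi(v)=\frac12|v|_q^2$ satisfies
\[
\Phi(v+e)\le\Phi(v)+\ip{\nabla\Phi(v)}{e}+\tfrac{q-1}{2}|e|_q^2 .
\]
\end{lemma}

\section{Problem Formulation}

We first state the problem, then show that the existing candidate does not solve it, and finally recast it as the design of an event trigger.

At a point $y$ with $g=\nabla f(y)$, the greedy step is
\begin{equation}\label{eq:greedy}
j\in\arg\max_i\frac{\|g_i\|}{\sqrt{L_i}},\qquad x=y-\frac1{L_j}U_jg_j .
\end{equation}
By~\eqref{eq:smooth}, it gives
\begin{equation}\label{eq:gain}
f(x)\le f(y)-\tfrac12|g|_\infty^2 .
\end{equation}
Any greedy method reads the whole gradient. It is useful when the gradient can be maintained cheaply under block updates and linear combinations, as it can for quadratics. We therefore count block updates.

\begin{definition}[Block-Update Method]\label{de:model}
A block-update method works in a linear space $\mathcal V$, initially spanned by $x_0$. It may evaluate $\nabla f$ at points of $\mathcal V$ at no cost, and its output lies in $\mathcal V$. One \emph{block update} enlarges $\mathcal V$ by a vector $U_iw$, where $w$ is a linear combination of the $i$th blocks of the gradients evaluated so far.
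\end{definition}

Our lower bounds cover this whole class. Our algorithm is much more restricted. It keeps two vectors of $\mathcal V$ between iterations, changes them only by convex combinations and single-block additions, and is charged for every such addition.

\begin{problem}[Accelerated Greedy Descent]\label{pr:one}
Find a deterministic method of this restricted kind, based on~\eqref{eq:greedy}, whose error after $N$ block updates is $O(S^2\|x_0-x^*\|^2/N^2)$. Determine whether greedy selection allows a better rate than random selection.
\end{problem}

The candidate from~\cite{LFM18} is AGCD. It starts from $z^0=x^0$, takes $\theta_0=1$ and $\theta_k\in(0,1)$ with $(1-\theta_k)/\theta_k^2=1/\theta_{k-1}^2$, and iterates
\begin{equation}\label{eq:agcd}
\begin{aligned}
y^k&=(1-\theta_k)x^k+\theta_kz^k,\\
x^{k+1}&=y^k-U_j\nabla_jf(y^k)/L_j,\\
z^{k+1}&=z^k-U_j\nabla_jf(y^k)/(n\theta_kL_j),
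\end{aligned}
\end{equation}
where $j$ is the greedy index at $y^k$. Let $H_c$ be the Huber function, equal to $t^2/2$ for $|t|\le c$ and to $c|t|-c^2/2$ otherwise.

\begin{theorem}[AGCD Is Not an $O(1/k^2)$ Method]\label{th:agcd}
Let $f(x)=H_1(x_1)+H_{1/2}(x_2)$ on $\R^2$, so that $L_1=L_2=1$ and $x^*=0$. For every integer $K\ge1$, the iteration~\eqref{eq:agcd} started at $x^0=(R,R)$ with $R=40K^{3/2}$ satisfies
\[
f(x^K)-f^*\ge\frac{\|x^0-x^*\|^2}{400K^{3/2}} .
\]
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

In this example the first coordinate oscillates and wins nearly every selection, so the steady gradient in the second coordinate is discarded. The remedy is to keep the discarded information and apply it later.

\subsection{Event-Triggered Formulation}

Partition the blocks into \emph{clusters} $C$. Each cluster has a published gradient sum $\hat v_C$ and an error $e_C$, which holds the gradients not yet published. Both start at zero. The momentum vector $\hat z$ depends only on published values:
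\begin{equation}\label{eq:zhat}
\hat z_C=x_{0,C}+\nabla\Phi_C(\hat v_C),
\end{equation}
with a function $\Phi_C$ chosen below. Let $\alpha_k=k/2$ and $A_k=k(k+1)/4$, so that $A_k=A_{k-1}+\alpha_k$ and $\alpha_k^2\le A_k$.

\noindent\textbf{Steps} (at every iteration $k\ge1$): Set
\begin{equation}\label{eq:step}
y_k=\frac{A_{k-1}x_{k-1}+\alpha_k\hat z}{A_k},\qquad g_k=\nabla f(y_k),
\end{equation}
and $\gamma_k=|g_k|_\infty$. Obtain $x_k$ from $y_k$ by~\eqref{eq:greedy}, and let $e_C^+=e_C-\alpha_kg_{k,C}$ for every cluster. A step costs one block update.

\noindent\textbf{Events} (after the step, for some clusters): Replace $\hat v_C$ by $\hat v_C+e_C$, reset $e_C$ to zero, and recompute~\eqref{eq:zhat}. An event costs $|C|$ block updates.

\begin{problem}[Acceleration With a Designable MIET]\label{pr:two}
Given integers $T_C\ge1$, find functions $\Phi_C$ and a triggering condition such that events of cluster $C$ are at least $T_C$ iterations apart and $f(x_k)-f^*=O(1/k^2)$.
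\end{problem}

\section{Dynamic Event-Triggered Algorithm Design}

Following~\cite{BN19}, we add a scalar account $\chi_C$ to each cluster and choose its dynamics so that a Lyapunov function cannot increase. Fix shares $\rho_C>0$ with $\sum_C\rho_C=1$, and define
\begin{gather*}
\lambda_C=\rho_C/T_C,\qquad q_C=\max\{2,\,2\ln|C|\},\\
\omega_C=(q_C-1)|C|^{2/q_C},\qquad
\Phi_C(v)=\frac{\lambda_C}{2\omega_C}|v|_{q_C}^2 .
\end{gather*}
Then $\omega_C=1$ if $|C|=1$, and $\omega_C\le5.5\ln|C|$ otherwise. Each block of $\nabla\Phi_C(v)$ is a scalar multiple of the same block of $v$, so events conform to Definition~\ref{de:model}. Lemma~\ref{le:norm} and~\eqref{eq:holder} give
\begin{equation}\label{eq:phi}
\Phi_C(v+e)\le\Phi_C(v)+\ip{\nabla\Phi_C(v)}{e}+\tfrac{\lambda_C}2|e|_\infty^2 .
\end{equation}

Let $u=x^*-x_0$. The Lyapunov function is
\begin{equation}\label{eq:V}
V=A_k\big(f(x_k)-f^*\big)+\sum_C\Big(M_C+\frac{\lambda_C}2\chi_C\Big),
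\end{equation}
where
\begin{align*}
M_C={}&\Phi_C(\hat v_C)+\ip{\nabla\Phi_C(\hat v_C)}{e_C}\\
&+\tfrac{\lambda_C}2|e_C|_\infty^2-\ip{\hat v_C+e_C}{u_C}.
\end{align*}

Consider a step. Convexity and~\eqref{eq:step} give
\begin{align*}
&A_{k-1}\big(f(y_k)-f(x_{k-1})\big)+\alpha_k\big(f(y_k)-f^*\big)\\
&\quad\le\ip{g_k}{A_ky_k-A_{k-1}x_{k-1}-\alpha_kx^*}
=\alpha_k\ip{g_k}{\hat z-x^*}.
\end{align*}
With~\eqref{eq:gain}, the first term of~\eqref{eq:V} therefore changes by at most
\[
\alpha_k\ip{g_k}{\hat z-x^*}-\tfrac12A_k\gamma_k^2 .
\]
Since $\nabla\Phi_C(\hat v_C)-u_C=\hat z_C-x_C^*$, the term $M_C$ changes by exactly
\[
-\alpha_k\ip{g_{k,C}}{\hat z_C-x_C^*}+\tfrac{\lambda_C}2\big(|e_C^+|_\infty^2-|e_C|_\infty^2\big).
\]
The inner products cancel in the sum, and with them all dependence on $x^*$. What remains is known to the algorithm, so we choose
\begin{equation}\label{eq:chi}
\chi_C^+=\chi_C+T_C\alpha_k^2\gamma_k^2+|e_C|_\infty^2-|e_C^+|_\infty^2,
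\end{equation}
with $\chi_C=0$ initially. Because $\sum_C\lambda_CT_C=1$, a step now satisfies
\begin{equation}\label{eq:dV}
V^+-V\le-\tfrac12(A_k-\alpha_k^2)\gamma_k^2\le0 .
\end{equation}

Consider next an event, at which $\chi_C$ is left unchanged. It replaces $M_C$ by $\Phi_C(v)-\ip{v}{u_C}$ with $v=\hat v_C+e_C$. By~\eqref{eq:phi}, this is no larger than $M_C$. Hence $V$ never increases, whatever the event times are.

\subsection*{Algorithm Synthesis}

The trigger only has to keep the accounts nonnegative. Cluster $C$ has an event when, after a step,
\begin{equation}\label{eq:trigger}
(T_C-1)\chi_C<|e_C|_\infty^2 .
\end{equation}
For $e_C\ne0$ this reads $T_C\chi_C/(\chi_C+|e_C|_\infty^2)<1$, which is the robust trigger of~\cite{BN19} with a margin of one iteration. Table~\ref{tab:alg} states the method.

\begin{table}[htb]
\centering
\framebox[.95\linewidth]{\parbox{.9\linewidth}{
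Start with $\hat z=x_0$ and $\hat v_C=e_C=0$, $\chi_C=0$ for all $C$.\\
For $k=1,2,\dots$:
\begin{algorithmic}[1]
\STATE $y_k=\big((k-1)x_{k-1}+2\hat z\big)/(k+1)$ and $g_k=\nabla f(y_k)$
\STATE obtain $x_k$ from $y_k$ by the greedy step~\eqref{eq:greedy}
\FOR{each cluster $C$}
\STATE subtract $\alpha_kg_{k,C}$ from $e_C$ and update $\chi_C$ by~\eqref{eq:chi}
\IF{$(T_C-1)\chi_C<|e_C|_\infty^2$}
\STATE add $e_C$ to $\hat v_C$ and set $e_C=0$
\STATE set $\hat z_C=x_{0,C}+\nabla\Phi_C(\hat v_C)$
\ENDIF
\ENDFOR
\end{algorithmic}}}
\caption{Event-Triggered Accelerated Greedy Descent.}\label{tab:alg}
\end{table}

\section{Main Results}

We begin with the spacing of events and then turn to convergence. Together the two results solve Problem~\ref{pr:two}.

\begin{theorem}[Prescribed MIET]\label{th:miet}
Under the algorithm in Table~\ref{tab:alg}, $\chi_C\ge0$ at all times. The first event of cluster $C$ does not occur before iteration $T_C$, and its consecutive events are at least $T_C$ iterations apart.
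\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\begin{theorem}[Accelerated Convergence]\label{th:main}
For every partition, all periods and shares, and every $k\ge1$, the algorithm in Table~\ref{tab:alg} satisfies
\begin{equation}\label{eq:main}
f(x_k)-f^*\le\frac2{k(k+1)}\sum_C\frac{T_C\,\omega_C}{\rho_C}\,\|x_{0,C}-x_C^*\|_L^2 .
\end{equation}
Its first $k$ iterations use at most $k\big(1+\sum_C|C|/T_C\big)$ block updates.
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\begin{remark}[Choice of the Period]
{\rm Multiplying all periods by $T$ divides the cost of events by $T$ but multiplies the number of iterations needed by only $\sqrt T$. The periods should therefore be increased until events cost as much as steps. This is the source of the factor $\sqrt n$ gained over dense $\ell_1$ methods.}
\end{remark}

\subsection*{Minimum Inter-Event Time Design}

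Take $T_C=\lceil|C|/\rho_C\rceil$, so that $k$ iterations use at most $2k$ block updates. The two extreme partitions give the following rates.

\begin{corollary}[Two Designs]\label{co:rates}
\mbox{}
\begin{enumerate}
\item[(a)] If each block is a cluster and $\rho_i=\sqrt{L_i}/S$, then
\[
f(x_k)-f^*\le\frac{4S^2\|x_0-x^*\|^2}{k^2}.
\]
\item[(b)] If all blocks form one cluster, so that $T_C=n$, then
\[
f(x_k)-f^*\le\frac{11\,n\ln n\,\|x_0-x^*\|_L^2}{k^2}.
\]
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In (a), $\omega_i=1$, $T_i\le2S/\sqrt{L_i}$, and the $i$th squared norm in~\eqref{eq:main} is $L_i\|x_{0,i}-x_i^*\|^2$. In (b), $\rho_C=1$ and $\omega_C\le5.5\ln n$.
\end{IEEEproof}

Part (a) answers the first half of Problem~\ref{pr:one}. To compare the two parts, let $L_i=L$ and suppose that $x_0-x^*$ has $s$ nonzero blocks. Then $\|x_0-x^*\|_L^2\le sL\|x_0-x^*\|^2$, so (b) improves on the randomized rate by a factor of order at least $n/(s\ln n)$. The algorithm needs to know neither $s$ nor any distance to $x^*$.

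\begin{corollary}[Linear Convergence]\label{co:linear}
Restart the algorithm from its current iterate every $k$ iterations. Each run at least halves $f-f^*$ in either of these cases:
\begin{enumerate}
\item[(a)] $f(x)-f^*\ge\frac\mu2\|x-x^*\|^2$ for all $x$, design (a) is used, and $k=\lceil4S/\sqrt\mu\,\rceil$;
\item[(b)] $f(x)-f^*\ge\frac{\mu_L}2\|x-x^*\|_L^2$ for all $x$, design (b) is used, and $k=\lceil7\sqrt{n\ln n/\mu_L}\,\rceil$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Bound the distance in Corollary~\ref{co:rates} by the growth condition. The error is multiplied by at most $8S^2/(\mu k^2)$ in (a) and by at most $22n\ln n/(\mu_Lk^2)$ in (b).
\end{IEEEproof}

For a function that is $\mu_L$-strongly convex in $\|\cdot\|_L$, the plain greedy method halves the error in $O(1/\mu_L)$ updates~\cite{Nut15}. Part (b) is the accelerated form of that result.

\begin{remark}[Linear Systems]
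{\rm Let $f(x)=\frac12x^TQx-b^Tx$ with $Q\in\R^{n\times n}$ positive definite, scalar blocks, $L_i=Q_{ii}$ and $x_0=0$. If $Qx_k$ and $Q\hat z$ are stored, each block update and the remaining work of each iteration take $O(n)$ operations, counting roots and powers as single operations. Relative error $\epsilon$ is thus reached deterministically in
\[
O\Big(n\min\Big\{\sum_i\sqrt{Q_{ii}/\mu},\ \sqrt{n\ln n/\mu_L}\Big\}\log\frac1\epsilon\Big)
\]
operations. The first expression is the randomized bound of~\cite{AQRY16,NS17}.

The second can be polynomially smaller. Let $Q=I-(1-n^{-2})ww^T$ with $w=(1,1,0,\dots,0)^T/\sqrt2$, and use $L_i=1$. Then $\mu=n^{-2}$ and $1/\mu_L=\max_{\sigma\in\{\pm1\}^n}\sigma^TQ^{-1}\sigma=n+2(n^2-1)$. The randomized and plain greedy guarantees are both of order $n^2$ updates per halving, while design (b) needs $O(n^{3/2}\sqrt{\ln n})$.}
\end{remark}

\subsection*{Limits of Block-Update Methods}

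The next result shows that the rates cannot be substantially improved. It uses Nesterov's worst-case quadratic in each block, a construction also used for randomized methods in~\cite{HFY19}.

\begin{theorem}[Lower Bounds]\label{th:lower}
Fix $L_1,\dots,L_n$, an integer $N\ge n$, and $x_0=0$. In each case below there are block dimensions and a convex quadratic $f$ satisfying~\eqref{eq:smooth}, with a minimizer $x^*\ne0$, for which the output $x$ after at most $N$ block updates obeys the stated bound.
\begin{enumerate}
\item[(a)] For every block-update method, if $N\ge S/\min_i\sqrt{L_i}$,
\[
f(x)-f^*\ge S^2\|x^*\|^2/(350N^2).
\]
\item[(b)] For every block-update method,
\[
f(x)-f^*\ge n\|x^*\|_L^2/(350N^2).
\]
\item[(c)] For every block-update method whose sequence of blocks has a law that does not depend on $f$,
\[
\mathbb E f(x)-f^*\ge n^2\|x^*\|_L^2/(350N^2).
\]
\end{enumerate}
\end{theorem}
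\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

Thus design (a) is optimal up to a constant, and design (b) up to a factor $O(\ln n)$. By part (c), the worst-case error of every cyclic or sampled order exceeds the guarantee of design (b) by a factor of order $n/\ln n$. This answers the second half of Problem~\ref{pr:one}. The block dimensions in these bounds grow with $N$. No lower bound is claimed for scalar coordinates, where $\mathcal V$ can be the whole space after $n$ updates.

\section{Robustness}

In practice the best block is often found only approximately, and a fixed schedule may be more convenient than a trigger. Both changes are allowed.

\begin{theorem}[Inexact Selection and Other Schedules]\label{th:robust}
Let $\delta\in(0,1]$, and use $\lambda_C=\delta^2\rho_C/T_C$ in $\Phi_C$. Suppose that each step produces a point $x_k$ and a number $\gamma_k\ge|g_k|_\infty$ with
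\[
f(x_k)\le f(y_k)-\tfrac12\delta^2\gamma_k^2 .
\]
Suppose also that each cluster either has an event whenever~\eqref{eq:trigger} holds, and possibly at other times, or has an event in every $T_C$ consecutive iterations. Then~\eqref{eq:main} holds with its right side divided by $\delta^2$.
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

The first hypothesis covers any block $j$ with $\|g_{k,j}\|/\sqrt{L_j}\ge\delta|g_k|_\infty$, by taking $\gamma_k=\|g_{k,j}\|/(\delta\sqrt{L_j})$. It also covers exact minimization over that block.

\begin{remark}[Two Blocks per Iteration]
{\rm Take singleton clusters with $\rho_i=1/n$ and $T_i=n$, and publish them in round-robin order. No account has to be computed, exactly two blocks are updated per iteration, and
\[
f(x_k)-f^*\le\frac{2n^2}{k(k+1)}\sum_iL_i\|x_{0,i}-x_i^*\|^2 .
\]
This is the guarantee that the semi-greedy method of~\cite{LFM18} has in expectation, with its random coordinate replaced by a cyclic one.}
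\end{remark}

\section{Conclusions}

Greedy coordinate descent can be accelerated deterministically, although not by the direct combination AGCD. It suffices to store the progress of the greedy steps and spend it on postponing updates of the momentum. The resulting method matches the best randomized rate and carries the $\ell_1$ advantage of the greedy rule over to the accelerated regime.

Our analysis is for smooth unconstrained problems, and we have not tested the method numerically. Separable nonsmooth terms and the factor $\ln n$ between Corollary~\ref{co:rates}(b) and Theorem~\ref{th:lower}(b) remain open.

\appendix

We prove Lemma~\ref{le:norm} first, then the upper bounds, and then the two negative results.

\subsection{Proofs of the Upper Bounds}

\emph{Proof of Lemma~\ref{le:norm}}

After rescaling the blocks we may take $L_i=1$. Write $\Phi=\frac12P^{2/q}$ with $P(v)=\sum_i\|v_i\|^q$. The function $P$ is twice continuously differentiable, and
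\[
D^2P(v)[e,e]\le q(q-1)\sum_i\|v_i\|^{q-2}\|e_i\|^2 .
\]
For $v\ne0$, the term of $D^2\Phi$ that contains $(DP)^2$ has the factor $2/q-1\le0$. Dropping it and applying H\"older's inequality gives
\begin{align*}
D^2\Phi(v)[e,e]&\le(q-1)P^{2/q-1}\sum_i\|v_i\|^{q-2}\|e_i\|^2\\
&\le(q-1)|e|_q^2 .
\end{align*}
The function $\Phi$ is continuously differentiable everywhere, and a nondegenerate segment meets the origin at most once. Integrating along the segment from $v$ to $v+e$ proves the claim. \hfill$\blacksquare$

\emph{Proof of Theorem~\ref{th:miet}}

Fix a cluster and omit its index. Put $b_k=\alpha_k\gamma_k$, so that step $k$ changes $e$ by at most $b_k$ in the norm $|\cdot|_\infty$. We claim that at the end of every iteration
\begin{equation}\label{eq:inv}
\chi\ge0\quad\text{and}\quad(T-1)\chi\ge|e|_\infty^2 .
\end{equation}
This holds initially. Suppose it holds before step $k$, and let $r=|e|_\infty$. From~\eqref{eq:chi} and $|e^+|_\infty\le r+b_k$,
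\[
\chi^+\ge\chi+(T-1)b_k^2-2b_kr .
\]
If $T=1$, then $r=0$ and $\chi^+\ge\chi\ge0$. If $T>1$, minimizing over $b_k$ gives $\chi^+\ge\chi-r^2/(T-1)\ge0$. After the step, either~\eqref{eq:trigger} fails or an event sets $e=0$. In both cases~\eqref{eq:inv} holds again.

Now let $k_0$ be zero or the iteration of an event, and let $\chi^0$ be the account at that time. Consider the state after step $k_0+t$, with no event in between. The Cauchy--Schwarz inequality gives $|e|_\infty^2\le t\sum b_k^2$, where the sum is over these $t$ steps. Summing~\eqref{eq:chi},
\begin{equation}\label{eq:cs}
\chi=\chi^0+T\sum b_k^2-|e|_\infty^2\ge\chi^0+\frac{T-t}{t}|e|_\infty^2 .
\end{equation}
For $1\le t\le T-1$ we have $(T-1)(T-t)/t\ge1$. Since $\chi^0\ge0$, condition~\eqref{eq:trigger} fails at all these times. \hfill$\blacksquare$

\emph{Proof of Theorem~\ref{th:main}}

Initially $V=0$. By~\eqref{eq:dV} and the discussion after it, $V\le0$ at all times. Let $v=\hat v_C+e_C$ and $r=|v|_{q_C}$. By~\eqref{eq:phi} and~\eqref{eq:holder},
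\begin{align*}
M_C&\ge\Phi_C(v)-\ip{v}{u_C}\\
&\ge\frac{\lambda_C}{2\omega_C}r^2-r\|u_C\|_L
\ge-\frac{\omega_C}{2\lambda_C}\|u_C\|_L^2 .
\end{align*}
Theorem~\ref{th:miet} gives $\chi_C\ge0$, and therefore
\[
A_k\big(f(x_k)-f^*\big)\le\sum_C\frac{\omega_C}{2\lambda_C}\|u_C\|_L^2,
\]
which is~\eqref{eq:main}. By the same theorem, cluster $C$ has at most $k/T_C$ events in $k$ iterations. This gives the count of block updates. \hfill$\blacksquare$

\emph{Proof of Theorem~\ref{th:robust}}

Use the new $\lambda_C$ in~\eqref{eq:V} as well. Then $\sum_C\lambda_CT_C=\delta^2$, and~\eqref{eq:dV} becomes $V^+-V\le-\frac12\delta^2(A_k-\alpha_k^2)\gamma_k^2$. Events still do not increase $V$.

It remains to check that $\chi_C\ge0$. The proofs of~\eqref{eq:inv} and~\eqref{eq:cs} use only $\gamma_k\ge|g_k|_\infty$. For the first kind of schedule, extra events preserve~\eqref{eq:inv}. For the second kind, $t\le T_C$ in~\eqref{eq:cs}, so $\chi_C\ge0$ by induction over events. The proof of Theorem~\ref{th:main} now applies. \hfill$\blacksquare$

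\subsection{Proofs of the Negative Results}

\emph{Proof of Theorem~\ref{th:agcd}}

Let $a_k=1/\theta_k$, $B_k=a_k^2$ and $B_{-1}=0$. Then $B_k=B_{k-1}+a_k$ and $a_k\le k+1$. We consider the steps $k=0,\dots,K-1$, for which $a_k\le K$. Note that $R\ge40K$ and $K^3=R^2/1600$.

Write $\xi_k,\eta_k,\zeta_k$ for the first coordinates of $x^k,y^k,z^k$. Whichever coordinate is selected, $\xi_{k+1}$ lies between $0$ and $\eta_k$, and
\begin{equation}\label{eq:mix}
B_k\eta_k=B_{k-1}\xi_k+a_k\zeta_k,\qquad|\zeta_{k+1}-\zeta_k|\le a_k/2 .
\end{equation}
Call step $k$ \emph{regular} if $|\eta_k|\ge1$ and $\xi_k\eta_k\ge0$. A regular step selects the first coordinate. Define
\[
E_k=B_{k-1}|\xi_k|+\zeta_k^2,\qquad E_0=R^2 .
\]
We show by induction that $|E_k-R^2|\le R^2/2$ for all $k\le K$. Assume this for $k\le m$, where $m<K$. In particular $|\zeta_k|\le2R$ for these $k$.

\textbf{Regular steps.} With $\sigma=\operatorname{sign}\eta_k$, we have $|\xi_{k+1}|=|\eta_k|-1$ and $\zeta_{k+1}=\zeta_k-\sigma a_k/2$. By~\eqref{eq:mix}, $B_k|\eta_k|=B_{k-1}|\xi_k|+\sigma a_k\zeta_k$. Hence $E_{k+1}-E_k=-\frac34B_k$. All regular steps together change $E$ by at most $K^3$.

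\textbf{Irregular steps.} Let $k\le m$ be irregular. If $|\eta_k|<1$, then $B_k|\eta_k|\le K^2$, and~\eqref{eq:mix} gives $B_{k-1}|\xi_k|\le K^2+2KR$. If $\xi_k\eta_k<0$, then $\zeta_k$ has the sign of $\eta_k$, and
\[
B_k|\eta_k|+B_{k-1}|\xi_k|=a_k|\zeta_k|\le2KR .
\]
In both cases $B_{k-1}|\xi_k|$ and $B_k|\xi_{k+1}|$ lie in $[0,3KR]$. Also $|\zeta_{k+1}^2-\zeta_k^2|\le2KR+K^2/4\le3KR$. Therefore
\[
|E_{k+1}-E_k|\le6KR,\qquad\zeta_k^2\ge R^2/2-3KR\ge R^2/4 .
\]

\textbf{Number of irregular steps.} Let $k\le m$ be irregular, and by symmetry take $\zeta_k\ge R/2$. Then $\eta_k>-1$, so $\xi_{k+1}>-1$. Consider the steps $j>k$ with $B_{j-1}-B_{k-1}\le R/2$. By~\eqref{eq:mix}, they all have $\zeta_j\ge R/4$. If also $\xi_j>-1$, then
\[
\eta_j=(1-\theta_j)\xi_j+\theta_j\zeta_j\ge-1+\frac R{4K}\ge9,
\]
and hence $\xi_{j+1}\ge0$. By induction on $j$, all such steps with $j\ge k+2$ are regular.

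Thus any interval of length $R/2$ contains $B_{k-1}$ for at most two irregular steps $k\le m$. Since $B_{k-1}\in[0,K^2]$, there are at most $4K^2/R+2$ irregular steps up to $m$. It follows that
\begin{align*}
|E_{m+1}-R^2|&\le K^3+6KR\,(4K^2/R+2)\\
&=25K^3+12KR\le R^2/2,
\end{align*}
which completes the induction.

\textbf{The second coordinate.} It can be selected only at irregular steps. Each selection lowers $\min\{x_2^k,z_2^k\}$ by at most $K/2$, and the other steps do not lower it. Therefore
\[
x_2^K\ge R-2K^3/R-K\ge R/2 .
\]
We conclude that $f(x^K)\ge R/4-1/8\ge R/5$. Since $\|x^0\|^2=2R^2$, this is the stated bound. \hfill$\blacksquare$

\emph{Proof of Theorem~\ref{th:lower}}

We use the following fact from the proof of \cite[Theorem~2.1.7]{Nes04}. For $L,r>0$ and an integer $m\ge1$, there is a convex quadratic $\varphi$ on $\R^{2m+1}$, with $L$-Lipschitz gradient and a unique minimizer of norm $r$, that has two properties. If $w$ is supported on the first $t\ge0$ entries, then $\nabla\varphi(w)$ is supported on the first $t+1$. If $w$ is supported on the first $m$ entries, then
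\begin{equation}\label{eq:chain}
\varphi(w)-\min\varphi\ge\frac{3Lr^2}{32(m+1)^2}.
\end{equation}

Let $p$ be a probability vector with $Np_i\ge1$ for all $i$. Set $m_i=\lceil2Np_i\rceil$, so that $m_i+1\le4Np_i$. Let $f(x)=\sum_i\varphi_i(x_i)$, where $\varphi_i$ has the parameters $L_i$, $m_i$ and $r_i=p_i^{3/2}/\sqrt{L_i}$.

Let $N_i$ be the number of updates of block $i$. By the first property and induction, block $i$ of every vector in $\mathcal V$ is supported on its first $N_i$ entries. Since $\sum_iN_i\le N$, the blocks with $N_i>m_i$ have total $p$-weight at most $1/2$. Applying~\eqref{eq:chain} to the other blocks gives
\[
f(x)-f^*\ge\sum_{i:\,N_i\le m_i}\frac{3p_i}{512N^2}\ge\frac3{1024N^2}\ge\frac1{350N^2}.
\]
For (a), take $p_i=\sqrt{L_i}/S$, which gives $\|x^*\|^2=1/S^2$. For (b), take $p_i=1/n$, which gives $\|x^*\|_L^2=1/n$.

For (c), let $m=\lceil2N/n\rceil$ and give every block dimension $2m+1$. Some block $i$ has $\mathbb EN_i\le N/n$ regardless of $f$. By Markov's inequality, $N_i\le m$ with probability at least $1/2$. Take $f(x)=\varphi(x_i)$ with parameters $L_i$, $m$ and $r=1/\sqrt{L_i}$, and let $x^*$ vanish outside block $i$, so that $\|x^*\|_L=1$. Since $m+1\le4N/n$, inequality~\eqref{eq:chain} gives $\mathbb Ef(x)-f^*\ge3n^2/(1024N^2)$. \hfill$\blacksquare$

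\begin{thebibliography}{99}

\bibitem{Nes12} Y. Nesterov, ``Efficiency of coordinate descent methods on huge-scale optimization problems,'' \emph{SIAM J. Optim.}, vol.~22, no.~2, pp.~341--362, 2012.

\bibitem{LS13} Y. T. Lee and A. Sidford, ``Efficient accelerated coordinate descent methods and faster algorithms for solving linear systems,'' in \emph{Proc. FOCS}, 2013.

\bibitem{AQRY16} Z. Allen-Zhu, Z. Qu, P. Richt\'arik, and Y. Yuan, ``Even faster accelerated coordinate descent using non-uniform sampling,'' in \emph{Proc. ICML}, 2016.

\bibitem{NS17} Y. Nesterov and S. U. Stich, ``Efficiency of the accelerated coordinate descent method on structured optimization problems,'' \emph{SIAM J. Optim.}, vol.~27, no.~1, pp.~110--123, 2017.

\bibitem{SY21} R. Sun and Y. Ye, ``Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version,'' \emph{Math. Program.}, vol.~185, pp.~487--520, 2021.

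\bibitem{LSD23} C. Y. Lin, C. Song, and J. Diakonikolas, ``Accelerated cyclic coordinate dual averaging with extrapolation for composite convex optimization,'' in \emph{Proc. ICML}, 2023.

\bibitem{DRT11} I. S. Dhillon, P. Ravikumar, and A. Tewari, ``Nearest neighbor based greedy coordinate descent,'' in \emph{Proc. NIPS}, 2011.

\bibitem{Nut15} J. Nutini, M. Schmidt, I. H. Laradji, M. Friedlander, and H. Koepke, ``Coordinate descent converges faster with the Gauss--Southwell rule than random selection,'' in \emph{Proc. ICML}, 2015.

\bibitem{LFM18} H. Lu, R. M. Freund, and V. Mirrokni, ``Accelerating greedy coordinate descent methods,'' in \emph{Proc. ICML}, 2018.

\bibitem{Loc18} F. Locatello, A. Raj, S. P. Karimireddy, G. R\"atsch, B. Sch\"olkopf, S. U. Stich, and M. Jaggi, ``On matching pursuit and coordinate descent,'' in \emph{Proc. ICML}, 2018.

\bibitem{LMH15} H. Lin, J. Mairal, and Z. Harchaoui, ``A universal catalyst for first-order optimization,'' in \emph{Proc. NIPS}, 2015.

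\bibitem{Nes05} Y. Nesterov, ``Smooth minimization of non-smooth functions,'' \emph{Math. Program.}, vol.~103, pp.~127--152, 2005.

\bibitem{AO17} Z. Allen-Zhu and L. Orecchia, ``Linear coupling: An ultimate unification of gradient and mirror descent,'' in \emph{Proc. ITCS}, 2017.

\bibitem{SCJX17} C. Song, S. Cui, Y. Jiang, and S.-T. Xia, ``Accelerated stochastic greedy coordinate descent by soft thresholding projection onto simplex,'' in \emph{Proc. NIPS}, 2017.

\bibitem{DGG21} P. Dvurechensky, E. Gorbunov, and A. Gasnikov, ``An accelerated directional derivative method for smooth stochastic convex optimization,'' \emph{European J. Oper. Res.}, vol.~290, no.~2, pp.~601--621, 2021.

\bibitem{BN19} J. Berneburg and C. Nowzari, ``Robust dynamic event-triggered coordination with a designable minimum inter-event time,'' arXiv:1903.04734, 2019.

\bibitem{Gir15} A. Girard, ``Dynamic triggering mechanisms for event-triggered control,'' \emph{IEEE Trans. Autom. Control}, vol.~60, no.~7, pp.~1992--1997, 2015.

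\bibitem{CC18} Y. K. Cheung and R. Cole, ``Amortized analysis of asynchronous price dynamics,'' arXiv:1806.10952, 2018.

\bibitem{SCJ18} S. U. Stich, J.-B. Cordonnier, and M. Jaggi, ``Sparsified SGD with memory,'' in \emph{Proc. NeurIPS}, 2018.

\bibitem{Nes09} Y. Nesterov, ``Primal-dual subgradient methods for convex problems,'' \emph{Math. Program.}, vol.~120, pp.~221--259, 2009.

\bibitem{BCL94} K. Ball, E. A. Carlen, and E. H. Lieb, ``Sharp uniform convexity and smoothness inequalities for trace norms,'' \emph{Invent. Math.}, vol.~115, pp.~463--482, 1994.

\bibitem{HFY19} R. Hannah, F. Feng, and W. Yin, ``A2BCD: Asynchronous acceleration with optimal complexity,'' in \emph{Proc. ICLR}, 2019.

\bibitem{Nes04} Y. Nesterov, \emph{Introductory Lectures on Convex Optimization: A Basic Course}. Kluwer, 2004.

\end{thebibliography}

\end{document}
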